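# A short proof of the quasiminimality of complex powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallinaro and Kirby proved that the complex field with all complex powers is quasiminimal. We give a short direct proof, including a new proof of the existence theorem for exponential-sum equations on which the result rests. The analytic part consists of two applications of Stokes' theorem and an induction on dimension. The logical part is a back-and-forth argument inside $\mathbb C$.

## 1. Introduction

Let $\mathbb C^{\mathbb C}$ be the following two-sorted structure. The first sort is $\mathbb C$ as a vector space, with a function symbol for multiplication by each complex scalar. The second sort is the field $\mathbb C$. The map $\exp$ goes from the first sort to the second.

**Theorem 1** (Gallinaro–Kirby [GK]). *Every subset of either sort of $\mathbb C^{\mathbb C}$ that is definable with parameters is countable or co-countable. In particular, the same holds in $(\mathbb C;+,\cdot,(\Gamma_\lambda)_{\lambda\in\mathbb C})$, where $\Gamma_\lambda=\{(e^z,e^{\lambda z}):z\in\mathbb C\}$.*

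### Previous work

Zilber conjectured Theorem 1, and Wilkie announced the case of the single power $i$ (see [GK]). To my knowledge, the proof in [GK] is the only previous one. It follows the strategy of Bays and Kirby [BK] and has three parts.

1. An abstract quasiminimal structure is constructed. This uses Hrushovski–Fraïssé amalgamation, Kummer theory, a lemma of Ziegler on stable groups, and the categoricity theorem for quasiminimal classes [BHHKK].
2. Gallinaro's theorem [G] supplies solutions of exponential-sum equations in $\mathbb C$. Its proof uses amoebas, a theorem of Khovanskii, tropical compactifications and tropical tools of Kazarnovskii.
3. The weak Zilber–Pink theorem makes those solutions generic. This identifies the abstract structure with the complex one, for each countable field of scalars.

Wilkie [W] gives a direct back-and-forth approach to quasiminimality, conditional on an unproved analytic continuation property.

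### What is new

We prove Theorem 1 in full, quoting no result from [GK] or [G].

- Part 1 is replaced by a direct extension argument in $\mathbb C$ (Proposition 7). No amalgamation, stability theory or excellence is needed.
- The form of Gallinaro's theorem that we need gets a new proof (Section 2), without tropical geometry or fewnomial theory.
- Part 3 is replaced by the non-vanishing of a Jacobian minor and a Wronskian minor (Lemma 5).

Apart from textbook material, we use one external result.

**Resolution of singularities** (Hironaka [H]). *A smooth irreducible closed subvariety $W\subseteq\mathbb C^N$ is a dense Zariski-open subset of a smooth projective variety $M$ such that $M\setminus W$ is a simple normal crossings divisor and the inclusion $W\to\mathbb P^N$ extends to a morphism on $M$.*

Several ideas are borrowed, and are proved here in the form needed. Treating real subspaces by density goes back to Zilber [Z1], and treating non-real ones by degeneration at infinity is due to Gallinaro [G]. Comparison of Monge–Ampère masses is standard in pluripotential theory (see [BEGZ]). The predimension is Zilber's [Z2], after Hrushovski, as are the uses of isolated solutions [Z3] and Kummer theory [Z4]. Working over a countable closed base comes from [BK]. Lemma 3 is a version of Ax's argument [A]. We do not reprove the separate results of [GK] on categoricity and generic powers.

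**Notation.** For tuples, $e^x$, $\log w$, $\log|w|$ and $dw/w$ are taken coordinatewise, and $\lambda\cdot x=\sum\lambda_ix_i$. We write $dd^c=i\partial\bar\partial$, and $\operatorname{td}$ for transcendence degree.

## 2. Existence of solutions

**Theorem 2.** *Let $\varphi:\mathbb C^n\to\mathbb C^m$ be a surjective linear map whose kernel $L$ lies in no rational hyperplane. Let $W$ be a smooth irreducible complex algebraic variety of dimension $m$, and let $w:W\to(\mathbb C^\times)^n$ be a morphism. Suppose that $w$ is transverse to $L$ at some point, meaning that $\varphi\circ\log w$ is locally biholomorphic there. Then $\exp(x+L)$ meets $w(W)$ for every $x\in\mathbb C^n$.*

We argue by induction on $m$. The case $m=0$ is trivial, so let $m\ge1$. Let $\lambda_1,\dots,\lambda_m$ be the rows of $\varphi$. Only $L$ matters, so we may assume that $\lambda_1,\dots,\lambda_s$ form a basis of the space of *real* vectors annihilating $L$. Since $iL=L$, these vectors cut out the subspace $\operatorname{Re}L$ of $\mathbb R^n$.

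The regular form
$$\Omega=\bigwedge_{j=1}^m\Big(\lambda_j\cdot\frac{dw}{w}\Big)$$
is not identically zero. Shrinking $W$, we assume that $\Omega$ has no zeros and that $W$ is a closed subvariety of some $\mathbb C^N$. On $W$ put
$$\psi=\log(1+\|\cdot\|^2),\qquad g_R=\max(1-\psi/R,\,0)^3\quad(R>0).$$
Then $\psi$ is plurisubharmonic. The integral $\int_W(dd^c\psi)^m$ is finite, being a multiple of the Fubini–Study volume of $W$. The functions $g_R$ are $C^2$, have compact support, and increase to $1$ as $R\to\infty$. They satisfy
$$dd^cg_R\ \ge\ -\tfrac3R\,dd^c\psi. \tag{1}$$

### 2.1. The real case: $s=m$

Put $p=\varphi(\log|w|-\operatorname{Re}x):W\to\mathbb R^m$. We first show that $p$ has a zero.

Suppose not. Then $u=\|p\|$ and $v=\sqrt{1+\|p\|^2}$ are smooth. Locally, $p$ is the real part of a holomorphic coordinate system, so the Levi form of a function of $p$ is a quarter of its real Hessian. Hence $u$ and $v$ are plurisubharmonic, and
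$$(dd^cu)^m=0,\qquad (dd^cv)^m>0,\qquad 0\le v-u\le1.$$
Since the $w_i^{\pm1}$ are regular functions, also $0\le u\le v\le c(1+\psi)$ for some constant $c$.

Let $T$ be a wedge product of $m-1$ forms chosen from $dd^cu$, $dd^cv$, $dd^c\psi$. If $h$ is smooth and $0\le h\le H$ on $\{\psi\le R\}$, then Stokes' theorem and (1) give
$$\int g_R\,dd^ch\wedge T=\int(H-h)(-dd^cg_R)\wedge T\ \le\ \frac{3H}{R}\int dd^c\psi\wedge T. \tag{2}$$
Take $h=u$ or $h=v$, with $H=c(1+R)$, and let $R\to\infty$. This gives $\int dd^ch\wedge T\le3c\int dd^c\psi\wedge T$. Replacing factors by $dd^c\psi$ one at a time, we see that all the integrals $\int dd^c\psi\wedge T$ are finite.

Now take $h=v-u$ and $H=1$, and sum (2) over $T=(dd^cu)^j\wedge(dd^cv)^{m-1-j}$ for $0\le j<m$. The sum telescopes to give
$$\int g_R\,(dd^cv)^m=O(1/R).$$
This is impossible, because the left side increases with $R$ and is eventually positive.

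So $p$ has a zero. Near it, the image of a branch of $\varphi\circ\log w$ is an open set meeting $\varphi(x)+i\mathbb R^m$. By Kronecker's theorem, $\varphi(\mathbb Z^n)$ is dense in $\mathbb R^m$: otherwise some nonzero real combination of the $\lambda_j$ would be an integer vector annihilating $L$. The open set therefore meets $\varphi(x+2\pi i\mathbb Z^n)$, which is the desired conclusion.

### 2.2. The case $s<m$: a direction at infinity

Take $M\supseteq W$ as in Hironaka's theorem. A *chart* is a coordinate system $t$ centred at a point of $M$, valid on a neighbourhood of the closed unit polydisc, in which $M\setminus W$ is given by $t_1\cdots t_k=0$. We allow $k=0$. In a chart,
$$w=\exp\Big(\sum_{j\le k}\nu_j\log t_j+h(t)\Big) \tag{3}$$
with $\nu_j\in\mathbb Z^n$ and $h$ holomorphic. Consequently
$$\Omega=J(t)\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_k}{t_k}\wedge dt_{k+1}\wedge\dots\wedge dt_m$$
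with $J$ holomorphic. As $J$ has no zeros in $W$, it is a unit times $t_1^{\kappa_1}\cdots t_k^{\kappa_k}$, with all $\kappa_j\ge0$. Both $\nu_j$ and $\kappa_j$ depend only on the component of $M\setminus W$ given by $t_j=0$.

**Claim.** *In some chart there is a nonzero $c\in\mathbb R_{\ge0}^k$ with $\sum c_j\kappa_j=0$ and $\sum c_j\nu_j\in\operatorname{Re}L$.*

*Proof.* Put $p_i=\bar\lambda_i\cdot\log|w|$, which is real for $i\le s$. Choose a smooth compactly supported $\chi\ge0$ on $\mathbb R^s$ with $\chi(p_1,\dots,p_s)\not\equiv0$ on $W$. (If $s=0$, take $\chi=1$.) Set
$$\eta=\chi(p_1,\dots,p_s)\;p_m\;dp_1\wedge\dots\wedge dp_{m-1}\wedge\Omega .$$
The $(0,1)$-part of $dp_i$ is $\frac12\overline{\lambda_i\cdot dw/w}$. Since $s\le m-1$, differentiating $\chi$ contributes nothing to $d\eta$. Hence
$$d\eta=\pm2^{-m}\chi(p_1,\dots,p_s)\,\bar\Omega\wedge\Omega ,$$
so $\left|\int g_R\,d\eta\right|$ increases with $R$ and is eventually positive.

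Suppose the claim fails. In a chart, write $r_j=-\log|t_j|\ge 0$ for $j\le k$. By homogeneity and compactness there is $\varepsilon>0$ with
$$\sum_j\kappa_jr_j+\sum_{i\le s}\Big|\lambda_i\cdot\sum_jr_j\nu_j\Big|\ \ge\ \varepsilon\|r\|\qquad\text{for all }r\in\mathbb R_{\ge0}^k.$$
By (3), the second sum is bounded on the support of $\eta$. So $J=O(e^{-\varepsilon\|r\|})$ there.

Use the real coordinates $r_j,\arg t_j$ for $j\le k$ and $\operatorname{Re}t_j,\operatorname{Im}t_j$ for $j>k$. Each $p_i$ is a linear function of $r$ plus a smooth function of $t$. So is $\psi$, because $W\to\mathbb P^N$ extends to $M$. Thus $dp_i$ and $d\psi$ have bounded coefficients, and the coefficient of $d\psi\wedge\eta$ is
$$O\big((1+\|r\|)e^{-\varepsilon\|r\|}\big).$$
Finitely many charts cover $M$, so $d\psi\wedge\eta$ is integrable on $W$. Stokes' theorem now gives
$$\Big|\int g_R\,d\eta\Big|=\Big|\int dg_R\wedge\eta\Big|\le\frac3R\int|d\psi\wedge\eta|\longrightarrow0,$$
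a contradiction. ∎

### 2.3. The case $s<m$: the induction step

Discard the zero entries of $c$ and renumber, so that $c=(c_1,\dots,c_l)$ with $l\geq1$ and all $c_j>0$. Then $\kappa_1=\dots=\kappa_l=0$. Consider the points of $M$ lying on the corresponding $l$ boundary components and on no others. Let $S$ be an irreducible component of this nonempty set. It is smooth of dimension $m-l$.

In a chart at any point of $S$ we have $k=l$, and $J$ is a unit. Write $t=(t',t'')\in\mathbb C^l\times\mathbb C^{m-l}$ and put
$$\Phi(\zeta,t'')=\sum_{j\le l}\zeta_j\nu_j+h(0,t''),\qquad\zeta\in\mathbb C^l .$$
By (3), the Jacobian determinant of $\varphi\circ\Phi$ is $J(0,t'')\ne0$. In particular, $\nu_1,\dots,\nu_l$ are linearly independent modulo $L$.

Let $\Pi$ be a matrix whose rows are a $\mathbb Z$-basis of $\{\mu\in\mathbb Z^n:\mu\cdot\nu_j=0\text{ for all }j\le l\}$. Its kernel in $\mathbb C^n$ is the span of the $\nu_j$, and $\Pi\mathbb Z^n=\mathbb Z^{n-l}$. For each row $\mu$, the monomial $w^\mu$ is regular and nonzero along $S$. These monomials define a morphism $\tilde w:S\to(\mathbb C^\times)^{n-l}$, given in charts by $\exp(\Pi h(0,t''))$.

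The subspace $\Pi L$ has codimension $m-l$ and, like $L$, lies in no rational hyperplane. The map $\tilde w$ is transverse to it, because $L$ and the image of $d\Phi$ span $\mathbb C^n$. By induction, $\tilde w$ maps some point of $S$ into $\exp(\Pi x+\Pi L)$. In a chart at that point, there is therefore $\zeta^0\in\mathbb C^l$ with
$$\Phi(\zeta^0,0)\in x+L+2\pi i\mathbb Z^n. \tag{4}$$

It remains to move this solution from the boundary into $W$. Choose $z\in L$ with $\operatorname{Re}z=\sum c_j\nu_j$. Dirichlet's approximation theorem gives a sequence of reals $\tau\to\infty$ and vectors $\theta_\tau\to0$ with $\tau\operatorname{Im}z\in\theta_\tau+2\pi\mathbb Z^n$. On a fixed small neighbourhood of $(\zeta^0,0)$, and for large $\tau$, define
$$\Phi_\tau(\zeta,t'')=\sum_{j\le l}\zeta_j\nu_j+h(e^{\zeta-\tau c},t'')+i\theta_\tau .$$
By (3),
$$\exp\big(\Phi_\tau(\zeta,t'')-\tau z\big)=w(e^{\zeta-\tau c},t'')\in w(W). \tag{5}$$
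The holomorphic maps $\varphi\circ\Phi_\tau$ converge uniformly to the local biholomorphism $\varphi\circ\Phi$. So for large $\tau$ they take the value $\varphi(\Phi(\zeta^0,0))$. At such a point, (4) and (5) show that $\exp(x+L)$ meets $w(W)$. This proves Theorem 2. ∎

## 3. Generic solutions

Call a subfield $C\subseteq\mathbb C$ *closed* if it contains the coordinates of every isolated solution $x\in\mathbb C^n$ of every finite system $P_j(x,e^x)=0$, where the $P_j$ are polynomials over $C$. Each system has only countably many isolated solutions. By adjoining them repeatedly, we see that every countable set lies in a countable closed field.

Fix a countable closed field $C$. It is algebraically closed, and $x\in C$ if and only if $e^x\in C$.

A *space* is a $\mathbb Q$-subspace $A$ of $\mathbb C$ containing $C$, with $\dim_{\mathbb Q}A/C$ finite. Write $CA$ for its $C$-linear span and $F_A$ for the field $C(e^x:x\in A)$. Define
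$$\delta(A)=\dim_C(CA/C)+\operatorname{td}(F_A/C)-\dim_{\mathbb Q}(A/C).$$

Let $A\subseteq B$ be spaces, let $b\in\mathbb C^n$ be a $\mathbb Q$-basis of $B$ over $A$, and put
$$w=e^b,\qquad F=F_B,\qquad\Lambda=\{\lambda\in C^n:\lambda\cdot b\in CA\}.$$
Then $F$ is algebraic over $F_A(w)$, and
$$\delta(B)-\delta(A)=\operatorname{td}(F/F_A)-\dim\Lambda. \tag{6}$$
The *system of $b$ over $A$* is
$$\lambda\cdot x=\lambda\cdot b,\qquad P(e^x)=0,$$
where $\lambda$ runs through a basis of $\Lambda$ and $P$ through a finite set of generators of the ideal of $w$ over $F_A$.

Let $\Delta(B/A)$ be the $F$-vector space of derivations $\partial$ of $F$ over $F_A$ for which $x\mapsto\partial(e^x)/e^x$ extends from $B$ to a $C$-linear map on $CB$. Equivalently, the vector $\partial\log w:=(\partial w_i/w_i)_i$ is orthogonal to $\Lambda$. By (6),
$$\dim\Delta(B/A)\ge\delta(B)-\delta(A). \tag{7}$$
By the usual criterion for extending derivations, $\partial\mapsto\partial\log w$ identifies $\Delta(B/A)$ with the kernel in $F^n$ of the Jacobian matrix of the system at $b$. In particular, *if $\Delta(B/A)=0$, then $b$ is an isolated solution of its system.*

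Finally, put
$$A^*=\{x\in B:\partial(e^x)=0\text{ for all }\partial\in\Delta(B/A)\}.$$
This is a space between $A$ and $B$. We have $\Delta(B/A^*)=\Delta(B/A)$, and so $A^{**}=A^*$.

**Lemma 3.** *Suppose $A^*=A$, and write $\Delta=\Delta(B/A)$. Let $U$ be the smallest $F$-subspace of $F^n$ that contains $\partial\log w$ for all $\partial\in\Delta$ and is stable under the coordinatewise action of $\Delta$. Then*
$$\dim\Delta=\delta(B)-\delta(A)\qquad\text{and}\qquad\dim U=n-\dim\Lambda .$$

*Proof.* Let $E\supseteq F_A$ be the field of constants of $\Delta$. Every $\Delta$-stable subspace of $F^n$ has a basis in $E^n$. Indeed, a derivative of a vector in its reduced echelon basis lies in the subspace and is zero in all pivot positions, so it is zero. In particular, $U$ is stable under every $D\in\operatorname{Der}_E(F)$.

Let $T=\{D\log w:D\in\operatorname{Der}_E(F)\}$. The identity
$$\partial(D\log w)=D(\partial\log w)+[\partial,D]\log w$$
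shows that $U+T$ is $\Delta$-stable. We claim that $U+T=F^n$.

Otherwise, some nonzero $\mu\in E^n$ is orthogonal to $T$. Write $\mu=\sum\alpha_jk_j$, with the $\alpha_j\in E$ linearly independent over $\mathbb Q$ and $k_j\in\mathbb Z^n\setminus\{0\}$. Put $y_j=e^{k_j\cdot b}$. Then $\sum\alpha_j\,dy_j/y_j=0$ as a differential of $E(w)$ over $E$.

Since $k_1\cdot b\notin A=A^*$, the element $y_1$ is not constant, and hence is transcendental over $E$. Extend it to a transcendence basis $(y_1,z)$ of $E(w)/E$, and regard $E(w)$ as a function field of one variable over $E(z)$. Taking the residue at a zero of $y_1$ gives $\sum\alpha_j\operatorname{ord}(y_j)=0$. This contradicts the independence of the $\alpha_j$ and proves the claim.

Now $\Delta$ embeds in $U\cap T$, and $U$ is orthogonal to $\Lambda$. Therefore
$$\dim\Delta\le\dim U+\dim T-n\le(n-\dim\Lambda)+\operatorname{td}(F/F_A)-n=\delta(B)-\delta(A).$$
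By (7), equality holds throughout. ∎

Call a space $A$ *strong* if $\delta(B)\ge\delta(A)$ for all spaces $B\supseteq A$. For strong $A$, let $\operatorname{cl}(A)$ be the union of the spaces $B\supseteq A$ with $\delta(B)=\delta(A)$. Each such $B$ is again strong.

**Corollary 4.**

(a) *For every space $B\ne C$ we have $\delta(B)>0$, and $C^*=C$ in $B$. Thus $C$ is strong and $\operatorname{cl}(C)=C$.*

(b) *If $A$ is strong, $B\supseteq A$ and $\delta(B)=\delta(A)$, then $\Delta(B/A)=0$. Hence $\operatorname{cl}(A)$ is countable.*

*Proof.* For any $A\subseteq B$, Lemma 3 applied to $A^*$, together with (7), gives
$$\delta(B)-\delta(A^*)=\dim\Delta(B/A)\ge\delta(B)-\delta(A). \tag{8}$$

(a) Suppose $B\ne C$ is minimal with $\delta(B)\le0$. Since $C$ is closed, $\Delta(B/C)\ne0$. By (8), $\delta(C^*)<\delta(B)\le0$, so $C^*$ lies strictly between $C$ and $B$. This contradicts minimality. For arbitrary $B$, (8) gives $\delta(C^*)\le0$, and hence $C^*=C$.

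(b) Here $\delta(A^*)\ge\delta(A)=\delta(B)$, so (8) gives $\Delta(B/A)=0$. A basis of $B$ over $A$ is thus an isolated solution of one of countably many systems. ∎

Write $b\equiv b'$ if $b$ and $b'$ satisfy the same affine-linear equations over $C$, and $e^b$ and $e^{b'}$ satisfy the same polynomial equations over $C$.

**Lemma 5.** *Let $b$ be a basis of a space $B$ over $C$. There is a polynomial $H$ over $C$, with $H(e^b)\ne0$, that has the following property. Let $b'$ solve the system of $b$ over $C$, and let $B'$ be the space spanned by $C$ and $b'$. If $H(e^{b'})\ne0$ and $\delta(B')\ge\delta(B)$, then $b'\equiv b$.*

*Proof.* Use the notation above with $A=C$, and put $d=\delta(B)$. Lemma 3 applies, by Corollary 4(a). So the Jacobian matrix $\mathcal J$ of the system at $b$ has rank $n-d$. Its entries lie in $C[w]$, so $\Delta(B/C)$ has a basis $\partial_1,\dots,\partial_d$ with
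$$\xi_j:=\partial_j\log w\in C(w)^n.$$
Let $\Xi$ be the family consisting of the $\xi_j$ and all their iterated derivatives under $\partial_1,\dots,\partial_d$. It spans $U$, so it has rank $n-\dim\Lambda$.

Choose $H$ with $H(w)\neq0$ so that the ring $\mathcal O=C[w,1/H(w)]$ contains

- the coordinates of the $\xi_j$;
- the inverse of a nonzero minor of $\mathcal J$ of size $n-d$;
- the inverse of a nonzero minor of $\Xi$ of size $n-\dim\Lambda$.

The first condition makes $\mathcal O$ stable under each $\partial_j$, so $\Xi\subseteq\mathcal O^n$.

Given $b'$ as in the statement, put $w'=e^{b'}$. Then $w\mapsto w'$ defines a $C$-algebra homomorphism $\rho:\mathcal O\to F_{B'}$. Since $b'$ solves the system and $F_{B'}$ is algebraic over $C(w')$, the map $\partial'\mapsto\partial'\log w'$ embeds $\Delta(B'/C)$ in $\ker\rho(\mathcal J)$. The former has dimension at least $d$ by (7). The latter has dimension at most $d$ by the choice of $H$. So the embedding is onto.

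Hence there are $\partial_j'\in\Delta(B'/C)$ with $\partial'_j\log w'=\rho(\xi_j)$. It follows that $\partial_j'\circ\rho=\rho\circ\partial_j$ on $\mathcal O$, as this holds on the $w_i$.

Let $\Lambda'=\{\lambda\in C^n:\lambda\cdot b'\in C\}$, which contains $\Lambda$. Every $\lambda\in\Lambda'$ is orthogonal to the $\rho(\xi_j)$. Applying the $\partial_j'$ repeatedly, we see that it is orthogonal to all of $\rho(\Xi)$. But $\rho(\Xi)$ has rank at least $n-\dim\Lambda$. Thus $\Lambda'=\Lambda$.

So $b$ and $b'$ satisfy the same affine-linear equations over $C$. In particular, $b'$ is a basis of $B'$ over $C$, and (6) gives
$$\operatorname{td}(C(w')/C)=\delta(B')+\dim\Lambda\ge\operatorname{td}(C(w)/C).$$
The surjection $C[w]\to C[w']$ is therefore injective. ∎

## 4. Back and forth

An *isomorphism* of spaces is a $\mathbb Q$-linear bijection $f:A\to A'$ fixing $C$ pointwise such that

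- $f$ extends to a $C$-linear bijection $CA\to CA'$, also written $f$;
- $e^x\mapsto e^{f(x)}$ extends to a field isomorphism $\sigma_f:F_A\to F_{A'}$.

Isomorphisms preserve $\delta$, and $\sigma_f$ fixes $C$ pointwise.

**Lemma 6.** *Let $A\subseteq B$ be spaces. There is a basis $b$ of $B$ over $C$, beginning with a basis of $A$ over $C$, such that whenever $b'\equiv b$, the assignment $b\mapsto b'$ defines an isomorphism from $B$ onto the space spanned by $C$ and $b'$.*

*Proof.* Take any basis $b_0\in\mathbb C^n$ of $B$ over $C$, and put
$$F_0=C(e^{b_0}),\qquad G=\{x\in B:e^x\in F_0\}.$$
The map $x\mapsto\operatorname{div}(e^x)$ embeds $G/C$ in the free abelian group of divisors on a normal projective model of $F_0/C$. So $G/C$ is free, of rank $n$. Since $G/(G\cap A)$ is torsion-free, a $\mathbb Z$-basis of $(G\cap A)/C$ extends to a $\mathbb Z$-basis of $G/C$. Let $b$ represent it. Every element of $B$ has a nonzero integer multiple in $G$, so $b$ is a basis of the required shape. Also $F_0=C(e^b)$.

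Let $q\ge1$ and $k\in\mathbb Z^n$, and suppose that $e^{k\cdot b}$ is a $q$th power in $F_0$. As $F_0$ contains all roots of unity, $k\cdot b/q\in G$, so $k\in q\mathbb Z^n$. By Kummer theory, $[C(e^{b/q}):F_0]=q^n$. In other words,
$$C(e^{b/q})\cong F_0[Y_1,\dots,Y_n]/(Y_i^q-e^{b_i}:i\le n).$$
If $b'\equiv b$, the isomorphism $C(e^b)\to C(e^{b'})$ therefore extends by $e^{b/q}\mapsto e^{b'/q}$. These extensions are compatible, and their union is the required field isomorphism. The linear condition is immediate from $b'\equiv b$. ∎

**Proposition 7.** *Let $f:A\to A'$ be an isomorphism of strong spaces, and let $x\in\mathbb C$. Then $f$ extends to an isomorphism of strong spaces whose domain contains $x$. If $x\notin\operatorname{cl}(A)$, its image can be any $x'\notin\operatorname{cl}(A')$.*

*Proof.* We use the following observation twice. If $e^y$ and $e^{y'}$ are transcendental over $F_A$ and $F_{A'}$ respectively, then $\sigma_f$ extends by $e^{y/q}\mapsto e^{y'/q}$ for all $q\ge1$.

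First suppose $x\notin\operatorname{cl}(A)$. Every space containing $A$ and $x$ has $\delta\ge\delta(A)+1$, whereas $\delta(A+\mathbb Qx)\le\delta(A)+1$. So $A+\mathbb Qx$ is strong, $x\notin CA$, and $e^x$ is transcendental over $F_A$. The same holds over $A'$ for any $x'\notin\operatorname{cl}(A')$, and such $x'$ exist by Corollary 4(b). Thus $x\mapsto x'$ gives the extension.

Otherwise $x$ lies in a space $B\supseteq A$ with $\delta(B)=\delta(A)$. We extend $f$ to $B$ by induction on $n=\dim_{\mathbb Q}B/A$, the case $n=0$ being trivial. Both $B$ and its image will be strong, because isomorphisms preserve $\delta$.

*Case 1: there is $y\in(B\cap CA)\setminus A$.* Put $y'=f(y)\in CA'\setminus A'$. Since $A$ is strong,
$$0\le\delta(A+\mathbb Qy)-\delta(A)=\operatorname{td}(F_A(e^y)/F_A)-1 .$$
So $e^y$ is transcendental over $F_A$, and $\delta(A+\mathbb Qy)=\delta(A)$. The same holds for $y'$ over $A'$. Hence $f$ extends to an isomorphism of strong spaces $A+\mathbb Qy\to A'+\mathbb Qy'$, and induction applies.

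*Case 2: $B\cap CA=A$.* Let $(a,b)$ be a basis of $B$ over $C$ given by Lemma 6, where $a$ is a basis of $A$ over $C$. Put $a'=f(a)$, and let $H$ be the polynomial that Lemma 5 provides for $(a,b)$.

Let $\Lambda=\{\lambda\in C^n:\lambda\cdot b\in CA\}$ and $m=\dim\Lambda$. The equations
$$\lambda\cdot z=f(\lambda\cdot b)\qquad(\lambda\in\Lambda) \tag{9}$$
in $z\in\mathbb C^n$ define a coset of the subspace $L=\Lambda^\perp$, which has codimension $m$. A nonzero rational vector annihilating $L$ would lie in $\Lambda$ and give an element of $(B\cap CA)\setminus A$. So $L$ lies in no rational hyperplane.

Let $Z\subseteq(\mathbb C^\times)^n$ be the zero set of the ideal of $e^b$ over $F_A$. It is smooth at its generic point $e^b$, where it has dimension $m$ by (6). By Corollary 4(b), the Jacobian matrix of the system of $b$ over $A$ has rank $n$ at $b$. This says that $Z$ is transverse to $L$ at $e^b$.

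Extend $\sigma_f$, an isomorphism of countable subfields, to a field automorphism $\sigma$ of $\mathbb C$. Smoothness, dimension and transversality are algebraic conditions, and $\sigma$ fixes $\Lambda$. So at $\sigma(e^b)$ the variety $\sigma(Z)$ is smooth of dimension $m$ and transverse to $L$. Moreover,
$$H(e^{a'},\sigma(e^b))=\sigma\big(H(e^a,e^b)\big)\ne0.$$
Let $W$ be a smooth irreducible Zariski-open neighbourhood of $\sigma(e^b)$ in $\sigma(Z)$ on which $H(e^{a'},\cdot)$ has no zeros. Theorem 2 gives a solution $b'$ of (9) with $e^{b'}\in W$.

By (9) and the definition of $Z$, the tuple $(a',b')$ solves the system of $(a,b)$ over $C$. Also $H(e^{a'},e^{b'})\ne0$. The space $B'$ spanned by $C$ and $(a',b')$ contains the strong space $A'$, so
$$\delta(B')\ge\delta(A')=\delta(A)=\delta(B).$$
Lemma 5 gives $(a',b')\equiv(a,b)$. Lemma 6 then gives an isomorphism $B\to B'$, which extends $f$ because it sends $a$ to $a'$. ∎

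**Proof of Theorem 1.** Given a formula in one free variable, choose the countable closed field $C$ to contain its scalars and parameters.

An isomorphism $f:A\to A'$ of strong spaces gives a partial map of $\mathbb C^{\mathbb C}$, acting by $f$ on $A$ in the first sort and by $\sigma_f$ on $F_A$ in the second. It fixes $C$ in both sorts. It preserves, in both directions, equality and the graphs of the two additions, field multiplication, multiplication by scalars from $C$, and $\exp$. Every formula with scalars and parameters in $C$ can be rewritten using only these relations.

Apply Proposition 7 to $f$ and to $f^{-1}$. Since every nonzero field element is an exponential, these partial maps form a back-and-forth system for both sorts. By induction on formulas, they preserve all formulas with scalars and parameters in $C$.

By Corollary 4(a) and Proposition 7, for any $x,x'\notin C$ the identity on $C$ extends to such a map sending $x$ to $x'$, and hence $e^x$ to $e^{x'}$. Every field element outside $C$ has the form $e^x$ with $x\notin C$. So, in either sort, our formula has the same truth value at all elements outside $C$. The set it defines is therefore contained in $C$ or contains $\mathbb C\setminus C$.

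The last assertion of Theorem 1 follows because each $\Gamma_\lambda$ is definable in $\mathbb C^{\mathbb C}$. ∎
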